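# Exact inversion of Neumann and Robin wave traces by back-projection on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier and Haltmeier showed that back-projecting the Neumann trace of a wave on a smooth convex boundary returns the initial value up to an error term. This term vanishes only for ellipsoids. We show that the error operator is skew-symmetric, and we remove it by explicit convergent series of back-projections. This gives exact inversion on every bounded Lipschitz domain, in every dimension, from Neumann or Robin data on any time interval longer than half the diameter. On convex domains the convergence is geometric, with an explicit rate. We also find all Lipschitz domains and Robin coefficients for which a single back-projection is exact.

## 1. Setting and known results

Let $n\ge2$. Let $\Omega\subset\mathbb R^n$ be a bounded connected open set with Lipschitz boundary, diameter $d$, outer normal $\nu$ and surface measure $\sigma$. This includes every bounded convex domain. Initial values and data are real. We write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ or distributional pairing. With $|D|=\sqrt{-\Delta}$, put
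$$u_f(\cdot,t)=\cos(t|D|)f,\qquad v_f(\cdot,t)=|D|^{-1}\sin(t|D|)f .$$
These are the free waves with initial data $(f,0)$ and $(0,f)$, and $u_f=\partial_tv_f$.

Fix a real $a\in L^\infty(\partial\Omega)$. The problem is to recover $f\in C_c^\infty(\Omega)$ from
$$m=Mf:=(\partial_\nu u_f+a\,u_f)\big|_{\partial\Omega\times(0,T)} .$$
Neumann data are the case $a=0$. For $T=\infty$, the back-projection of [1, 2] is
$$\langle Bm,g\rangle=2\int_0^\infty\!\!\int_{\partial\Omega}m\,v_g\,d\sigma\,dt .$$
For $n=2$ it reads
$$Bm(x)=\frac1\pi\int_{\partial\Omega}\int_{|x-y|}^\infty\frac{m(y,t)}{\sqrt{t^2-|x-y|^2}}\,dt\,d\sigma(y).$$
Define the error operator by $K=I-BM$, so that $f=Bm+Kf$ in $\Omega$.

The best previous results known to me are these.

* For smooth convex planar domains and $a=0$, Dreier and Haltmeier [1] computed $K$ and showed that it vanishes for ellipses. They also proved exactness for discs with constant $a$. For Dirichlet data the corresponding error operator is due to Natterer [4] and Haltmeier [5].
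* In [2] they extended the Neumann results to all dimensions. They state there that uniqueness from Neumann traces is open for domains more general than ellipsoids.
* In [3] they obtained formulas for finite $T\ge d$, with the same error term. Exact formulas for mixed data were known for balls with constant $a$ [1, 3, 7].
* Agranovsky and Kunyansky [6] proved that, for $a=0$, ellipsoids are the only $C^\infty$ convex domains with $K=0$.
* For Dirichlet data on smooth domains, time reversal gives a convergent Neumann series [8, 9]. Each term requires solving an interior boundary value problem, and the contraction constant is not explicit.

## 2. Results

Call $T\in(0,\infty]$ *admissible* if $T>d/2$, or if $T=d/2$ and $n$ is odd. The threshold cannot be lowered: if $\Omega$ is a ball and $T<d/2$, every $f$ supported close enough to the centre gives zero data.

For finite admissible $T$ put
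$$\rho=0\quad(n\text{ odd}),\qquad \rho=\Big(\frac{d}{2T+\sqrt{4T^2-d^2}}\Big)^n<1\quad(n\text{ even}).$$
Define $\beta\ge0$ and $\gamma>0$ as follows.

* If $T=\infty$, let $\beta=0$ and $\gamma=1$.
* If $T<\infty$ and $a\le0$, in particular for Neumann data, let $\beta=0$ and $\gamma=(1-\rho)/2$.
* Otherwise use the trace inequality to choose $\beta>0$ with
$$2\int_{\partial\Omega}aw^2\,d\sigma\le\int_{\Omega^c}(|\nabla w|^2+\beta^2w^2)\,dx\qquad(w\in H^1(\mathbb R^n)),\tag{1}$$
and let $\gamma=e^{-2\beta T}(1-\rho)/4$.

The finite-time back-projection is
$$\langle B_Tm,g\rangle=-2\int_0^Te^{-2\beta t}\int_{\partial\Omega}\Big(\int_0^tm(y,s)\,ds\Big)u_g(y,t)\,d\sigma(y)\,dt .$$
Integration by parts gives $B_\infty Mf=BMf$. For $n=2$ and $\beta=0$,
$$B_Tm(x)=\frac1\pi\int_{\partial\Omega}\int_0^T\Big[(t^2-|x-y|^2)_+^{-1/2}-(T^2-|x-y|^2)_+^{-1/2}\Big]m(y,t)\,dt\,d\sigma(y).$$

**Theorem 1 (uniqueness and stability).** *For admissible $T$ and $f\in C_c^\infty(\Omega)$,*
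$$\langle B_TMf,f\rangle\ge\gamma\|f\|^2 .$$
*Hence $m$ determines $f$, and $\|f\|\le\gamma^{-1}\|B_Tm\|_{L^2(\Omega)}$. For $T=\infty$ the displayed inequality is an equality, so $K$ is skew-symmetric.*

**Theorem 2 (exact inversion on convex domains).** *Let $\Omega$ be convex, $T$ admissible, $X\Subset\Omega$ open and $\delta=\operatorname{dist}(X,\partial\Omega)$. Then $A=1_XB_TM$ extends to a bounded operator on $L^2(X)$, with*
$$\|A\|\le\Lambda:=(d/\delta)^{n+1}(1+3d\|a\|_\infty).$$
*Let $f\in C_c^\infty(X)$, $m=Mf$ and $b=1_XB_Tm$.*

*(a) With $\theta=\gamma/\Lambda^2$,*
$$f=\theta\sum_{k\ge0}(I-\theta A)^kb .$$
*The error after $N$ terms is at most $(1-\gamma^2/\Lambda^2)^{N/2}\|f\|$.*

*(b) Let $T=\infty$ and $K_X=I-A$. Take any $\kappa>0$ with $\kappa\ge\|K_X\|$, for example $\kappa=\Lambda$. Put $b_0=b$, $b_1=K_Xb/\kappa$ and $b_{k+1}=2K_Xb_k/\kappa+b_{k-1}$. Then $\|b_k\|\le\|b\|$ and*
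$$f=\frac1{\sqrt{1+\kappa^2}}\Big(b_0+2\sum_{k\ge1}q^kb_k\Big),\qquad q=\frac{\kappa}{1+\sqrt{1+\kappa^2}}<1 .$$

*(c) In (b), suppose that $a=0$ and that $X$ is obtained by shrinking an ellipsoid contained in $\Omega$ about its centre by a factor $\lambda\in(0,1)$. Then one may take*
$$\kappa=\frac{\lambda(2-\lambda)}{2(1-\lambda)},\qquad q=\frac{\lambda}{2-\lambda},$$
*independently of the dimension and of the shape of $\Omega$.*

For general $\Omega$ and finite $T$ we insert a fixed convolution filter. Put
$$J=(1-T^2\Delta)^{-1},\qquad \|g\|_*^2=\|g\|^2+T^2\|\nabla g\|^2,\qquad \tilde A=B_TM+1_{\Omega^c}.$$
Here $M$ and $B_T$ are given by the same formulas for functions on all of $\mathbb R^n$. Let $c_{\rm tr}$ be a constant with $\int_{\partial\Omega}w^2d\sigma\le c_{\rm tr}\|w\|_*^2$.

**Theorem 3 (exact inversion on Lipschitz domains).** *Let $T<\infty$ be admissible. Then $\tilde A$ extends to a bounded map $L^2(\mathbb R^n)\to H^{-1}(\mathbb R^n)$. Put $\Lambda_*=5+3T^2c_{\rm tr}\|a\|_\infty$ and $\theta=\gamma/\Lambda_*^2$. For $f\in C_c^\infty(\Omega)$ and $m=Mf$,*
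$$f=\theta\sum_{k\ge0}(I-\theta J\tilde A)^kJB_Tm\qquad\text{in }L^2(\mathbb R^n).$$
*The partial sums $f_N$ satisfy $\sum_N\|f-f_N\|^2\le(\Lambda_*/\gamma)^2\|f\|_*^2$.*

For Neumann data in odd dimensions, $\theta=1/50$ works for every domain and every finite $T\ge d/2$.

**Theorem 4 (when one step suffices).** *Let $T=\infty$. The following are equivalent.*

1. *$BMf=f$ in $\Omega$ for all $f\in C_c^\infty(\Omega)$.*
2. *For some nonempty open $U\subset\Omega$, $BMf=f$ in $U$ for all $f\in C_c^\infty(U)$.*
3. *$\Omega$ is an ellipsoid with some centre $x_0$, and $a(y)=c\,(y-x_0)\cdot\nu(y)$ a.e. for some $c\in\mathbb R$.*

**What is new.** Theorems 2 and 3 replace the formulas with an error term in [1–3] by exact ones. They need no smooth boundary and halve the observation time, and Theorem 3 needs no convexity. They use only explicit free-space operators. Theorem 1 answers the uniqueness question of [2], with a stability constant that for Neumann data does not depend on the shape of the domain. Theorem 4 extends the closed formula for mixed data from balls to ellipsoids, and identifies the coefficients for which it holds. It also removes convexity and smoothness from the theorem of [6], allows Robin data, and assumes only local exactness.

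I do not claim a geometric rate on nonconvex domains, or that $\Lambda$ is optimal.

## 3. The energy left after half the diameter

We use three standard facts.

First, energy is conserved: $\|u_f(t)\|^2+\|\nabla v_f(t)\|^2=\|f\|^2$.

Second, integrating the Poisson kernel shows that, for $\operatorname{Re}s>0$, the operator $|D|^{-1}e^{-s|D|}$ is convolution with
$$c_ns^{1-n}(1+|x|^2/s^2)^{(1-n)/2},\qquad c_n=\tfrac12\pi^{-(n+1)/2}\Gamma(\tfrac{n-1}2).\tag{2}$$

Third, the kernel of $|D|^{-1}\sin(t|D|)$ vanishes for $|x|>t$. For $|x|<t$ it equals
$$0\quad(n\text{ odd}),\qquad \pm c_n(t^2-|x|^2)^{(1-n)/2}\quad(n\text{ even}).\tag{3}$$
So for $f\in C_c^\infty$ we have $v_f=O(t^{1-n})$ and $u_f=O(t^{-n})$ on bounded sets, together with their derivatives. This justifies the integrations by parts over $(0,\infty)$ in this paper.

**Lemma 5.** *For finite admissible $T$ and $f\in L^2(\mathbb R^n)$,*
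$$\int_\Omega(u_f^2+|\nabla v_f|^2)(x,T)\,dx\le\frac{1+\rho}2\|f\|^2 .$$

For odd $n$ the proof uses the orthogonality that follows from Huygens' principle, as in Lax–Phillips theory. See [11] for related asymptotic bounds.

*Proof.* Choose Hermitian matrices $\alpha_1,\dots,\alpha_n$ with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$. The Dirac operator $\mathcal D=-i\sum\alpha_j\partial_j$ satisfies $\mathcal D^2=-\Delta$, so
$$e^{it\mathcal D}=\cos(t|D|)+i\mathcal D|D|^{-1}\sin(t|D|).$$
For a constant unit vector $e$ we get $e^{\pm iT\mathcal D}(fe)=u_fe\pm\sum_j(\partial_jv_f)\alpha_je$, evaluated at time $T$.

Consider the orthogonal projections $P_\pm=e^{\mp iT\mathcal D}1_\Omega e^{\pm iT\mathcal D}$. The parallelogram law gives
$$2\int_\Omega(u_f^2+|\nabla v_f|^2)(x,T)\,dx=\langle(P_++P_-)fe,fe\rangle\le(1+\|P_+P_-\|)\|f\|^2 .$$
The inequality follows from $\|RR^*\|=\|R^*R\|$ for the row operator $R=(P_+\ P_-)$. It therefore suffices to prove
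$$\|1_\Omega e^{2iT\mathcal D}1_\Omega\|\le\rho .$$
For odd $n$ this follows from (3), since $|x-x'|<d\le2T$ for $x,x'\in\Omega$.

Let $n$ be even. Take vector-valued $\phi,\psi\in C_c^\infty(\Omega)$ of norm one. Let $\Pi_\pm=\frac12(1\pm\mathcal D/|D|)$, and define
$$g(\tau)=2\langle\Pi_\pm e^{i\tau\mathcal D}\phi,\psi\rangle\qquad\text{for }\pm\operatorname{Im}\tau>0 .$$
We have $2\Pi_\pm e^{i\tau\mathcal D}=\pm(-i\partial_\tau+\mathcal D)|D|^{-1}e^{\pm i\tau|D|}$. Since $n-1$ is odd, (2) gives the same kernel in both half-planes:
$$(-i\partial_\tau+\mathcal D)\Big[c_n(-i\tau)^{1-n}(1-|x|^2/\tau^2)^{(1-n)/2}\Big].$$
Only $|x|<d$ contributes to $g$. Hence $g$ extends holomorphically to $\mathbb C\setminus[-d,d]$, and $g(\tau)=O(|\tau|^{-n})$ at infinity. For real $\tau>d$, averaging the limits from above and below gives $g(\tau)=\langle e^{i\tau\mathcal D}\phi,\psi\rangle$.

The holomorphic function $g(\tau)\overline{g(\bar\tau)}$ is bounded by
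$$4\|\Pi_+\phi\|\,\|\Pi_-\phi\|\,\|\Pi_+\psi\|\,\|\Pi_-\psi\|\le1 .$$
Substitute $\tau=\frac d2(w+w^{-1})$ with $|w|<1$. The resulting function vanishes to order at least $2n$ at $w=0$, so by the Schwarz lemma it is bounded by $|w|^{2n}$. At $\tau=2T$ this says $|g(2T)|\le\rho$. ∎

## 4. Proofs of Theorems 1 and 3

Since $v_f(\cdot,0)=0$,
$$\langle B_TMf,g\rangle=-2\int_0^Te^{-2\beta t}\int_{\partial\Omega}(\partial_\nu v_f+av_f)\,u_g\,d\sigma\,dt .\tag{4}$$
For finite $T$, let $p$ be the probability measure on $[0,T]$ with density $2\beta e^{-2\beta t}$ and an additional atom of mass $e^{-2\beta T}$ at $T$. For $F\in C^1[0,T]$,
$$\int_0^Te^{-2\beta t}F'(t)\,dt=\int F\,dp-F(0).\tag{5}$$

**Proof of Theorem 1.** Let $f\in C_c^\infty(\mathbb R^n)$ and $v=v_f$. Put
$$E(t)=\int_{\Omega^c}(v_t^2+|\nabla v|^2)\,dx,\qquad E_a(t)=E(t)-\int_{\partial\Omega}av^2\,d\sigma .$$
Green's formula gives $E_a'=-2\int_{\partial\Omega}(\partial_\nu v+av)v_t\,d\sigma$. Also $E_a(0)=\int_{\Omega^c}f^2$.

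If $T=\infty$ and $f\in C_c^\infty(\Omega)$, then (4) and local decay give
$$\langle BMf,f\rangle=\lim_{t\to\infty}E_a(t)=\|f\|^2 .$$
Polarization shows that $K$ is skew-symmetric.

For $T<\infty$ we prove the stronger statement
$$\langle\tilde Af,f\rangle\ge\gamma\|f\|^2\qquad\text{for all }f\in C_c^\infty(\mathbb R^n).\tag{6}$$
By (4) and (5), the left side equals $\int E_a\,dp$. Lemma 5 gives $E(T)\ge\frac{1-\rho}2\|f\|^2$. If $a\le0$, then $p$ is the point mass at $T$ and $E_a\ge E$, so (6) follows.

In the remaining case, take norms in $L^2(\Omega^c)$ and put $R(t)=\|v_t\|^2-\beta^2\|v\|^2$. By (1), $E_a\ge\frac12E+\frac12R$. Moreover
$$\frac d{dt}\big(\beta^2e^{-2\beta t}\|v\|^2\big)=2\beta e^{-2\beta t}\big(\beta\langle v,v_t\rangle-\beta^2\|v\|^2\big)\le\beta e^{-2\beta t}R .$$
Integrating from $0$ to $T$ gives
$$\int R\,dp\ge e^{-2\beta T}\big(2\beta^2\|v(T)\|^2+R(T)\big)\ge0 .$$
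Hence $\int E_a\,dp\ge\frac12e^{-2\beta T}E(T)$, which proves (6). ∎

**Proof of Theorem 3.** Let $f,g\in C_c^\infty(\mathbb R^n)$ and $F(t)=\int_\Omega u_fu_g\,dx$. Since $\Delta v_f=\partial_tu_f$,
$$\int_{\partial\Omega}u_g\,\partial_\nu v_f\,d\sigma=F'(t)+\int_\Omega(\nabla v_f\cdot\nabla u_g-u_f\,\partial_tu_g)\,dx .$$
By conservation of energy, $|F|\le\|f\|\|g\|$, and the last integral is at most $\|f\|\|\nabla g\|$ in absolute value. Also $\|v_f(t)\|_*\le\sqrt2\,T\|f\|$ and $\|u_g(t)\|_*\le\|g\|_*$ for $t\le T$.

Insert these bounds in (4), use (5), and note that $|\int_{\Omega^c}fg+2F(0)|\le2\|f\|\|g\|$. The result is
$$|\langle\tilde Af,g\rangle|\le\|f\|\big(4\|g\|+2T\|\nabla g\|+2\sqrt2\,T^2c_{\rm tr}\|a\|_\infty\|g\|_*\big)\le\Lambda_*\|f\|\|g\|_* .$$
So $\tilde A$ extends as claimed, and (6) holds on $H^1(\mathbb R^n)$ by density.

In the inner product of $\|\cdot\|_*$ we have $(J\tilde Ae,g)_*=\langle\tilde Ae,g\rangle$. Thus $\|J\tilde Ae\|_*\le\Lambda_*\|e\|$, and for $e\in H^1$,
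$$\|e-\theta J\tilde Ae\|_*^2\le\|e\|_*^2-(2\theta\gamma-\theta^2\Lambda_*^2)\|e\|^2=\|e\|_*^2-(\gamma/\Lambda_*)^2\|e\|^2 .$$
If $f\in C_c^\infty(\Omega)$, then $\tilde Af=B_Tm$, so $f-f_N=(I-\theta J\tilde A)^Nf$. Apply the last inequality to $e=f-f_N$ and sum over $N$. ∎

## 5. Proof of Theorem 2

For $y\in\partial\Omega$ put $\ell_y(x)=(y-x)\cdot\nu(y)$. The function $t\,\partial_jv_f+x_ju_f$ solves the wave equation with data $(x_jf,0)$, so it equals $u_{x_jf}$. Consequently
$$t\,\partial_\nu v_f(y,t)=-u_{\ell_yf}(y,t).\tag{7}$$
Let $d\eta=t^{-1}d\sigma(y)\,dt$ on $\partial\Omega\times(0,\infty)$. Theorem 1 with $a=0$ and $T=\infty$ now reads
$$2\int u_{\ell_yf}\,u_f\,d\eta=\|f\|^2\qquad(f\in C_c^\infty(\Omega)).\tag{8}$$
We make the integrand positive by averaging over localizations of $f$.

**Lemma 6.** *Let $\Omega$ be convex and $C=(d/\delta)^n$. For $f\in C_c^\infty(X)$,*
$$\int u_f^2\,d\eta\le\frac C\delta\|f\|^2,\qquad\int u_{\ell_yf}^2\,d\eta\le\frac{Cd}2\|f\|^2 .$$

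*Proof.* Let $\phi$ be smooth, even and supported in $\{|x|<\delta/2\}$, with $\int\phi=1$. Put $f_z=\phi(\cdot-z)f$. If $f_z\ne0$, then $z\in\Omega$ and $\operatorname{dist}(z,\partial\Omega)\ge\delta/2$. By convexity, $\delta/2\le\ell_y(z)\le d$ for such $z$.

The substitution $z\mapsto x+x'-z$ shows that, for every affine $\ell$,
$$\int\phi(x-z)\phi(x'-z)\frac{\ell(x)+\ell(x')}2\,dz=\int\phi(x-z)\phi(x'-z)\,\ell(z)\,dz .$$
Take $\ell=\ell_y$ and multiply by $f(x)f(x')$. Then apply the distribution $g\mapsto u_g(y,t)$ in both $x$ and $x'$. At the point $(y,t)$ this gives
$$\int u_{\ell_yf_z}u_{f_z}\,dz=\int\ell_y(z)\,u_{f_z}^2\,dz=:S(y,t)\ge0 .$$
Apply (8) to each $f_z$ and integrate in $z$, to obtain $2\int S\,d\eta=\|\phi\|^2\|f\|^2$. Fubini's theorem applies because these traces vanish for $t<\delta$ and decay uniformly by (3).

Since $\phi$ is even with integral one, $u_f=\int u_{f_z}\,dz$ and $u_{\ell_yf}=\int\ell_y(z)u_{f_z}\,dz$. By Cauchy–Schwarz,
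$$u_f^2\le2\delta^{-1}|\Omega|\,S,\qquad u_{\ell_yf}^2\le d\,|\Omega|\,S .$$
Integrate against $\eta$, and let $\phi$ tend in $L^2$ to the normalized indicator of $\{|x|<\delta/2\}$. By the isodiametric inequality, the limit of $|\Omega|\|\phi\|^2$ is at most $C$. ∎

**The bound for $A$.** Let $f,g\in C_c^\infty(X)$ have norm one. By (7), Lemma 6 and $d/\delta\ge2$, the term of (4) containing $\partial_\nu v_f$ is at most
$$C\sqrt{2d/\delta}\le(d/\delta)^{n+1}.$$

For the Robin term, Cauchy–Schwarz gives $v_f(y,t)^2\le\frac{t^2}2\int_0^\infty u_f(y,s)^2\frac{ds}s$. With Lemma 6 this yields
$$2\int_0^{2d}\!\!\int_{\partial\Omega}|v_fu_g|\,d\sigma\,dt\le2\sqrt2\,d^2C/\delta=2\sqrt2\,d\,(d/\delta)^{n+1}.$$
For $t>2d$ put $k(t)=c_n|\Omega|^{1/2}(t^2-d^2)^{(1-n)/2}$. By (3), $|v_f|\le k$ and $|u_g|\le-k'$ on $\partial\Omega$. Hence
$$2\int_{2d}^\infty\!\!\int_{\partial\Omega}|v_fu_g|\,d\sigma\,dt\le\sigma(\partial\Omega)\,k(2d)^2\le d/24 .$$
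The last step uses $\sigma(\partial\Omega)\le|\mathbb S^{n-1}|d^{n-1}$, $|\Omega|\le|\mathbb S^{n-1}|(d/2)^n/n$ and $c_n|\mathbb S^{n-1}|\le1$. Adding the three bounds gives $\|A\|\le\Lambda$.

The series in (a) and (b) are now the classical Richardson and Chebyshev expansions of $A^{-1}$.

**(a)** By Theorem 1,
$$\|I-\theta A\|^2\le1-2\theta\gamma+\theta^2\Lambda^2=1-\gamma^2/\Lambda^2 .$$
Since $b=Af$, the remainder after $N$ terms is $(I-\theta A)^Nf$.

**(b)** By Theorem 1, $K_X$ is skew-adjoint. So $\|Ag\|^2=\|g\|^2+\|K_Xg\|^2$, and $\|K_X\|\le\Lambda$. On the complexification, $H=-iK_X/\kappa$ is self-adjoint with $\|H\|\le1$.

The recurrence gives $b_k=i^k\mathsf T_k(H)b$, where $\mathsf T_k$ is the Chebyshev polynomial. Thus $\|b_k\|\le\|b\|$. In the generating function
$$1+2\sum_{k\ge1}r^k\mathsf T_k(H)=(1-r^2)(1-2rH+r^2)^{-1}$$
put $r=iq$. Since $\kappa=2q/(1-q^2)$, the right side equals $\sqrt{1+\kappa^2}\,(I-K_X)^{-1}$.

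**(c)** Translate so that the ellipsoid is $\{|Lx|<1\}$ for an invertible matrix $L$, and $X=\{|Lx|<\lambda\}$. By convexity, $h(y):=y\cdot\nu(y)\ge|L^{-\top}\nu(y)|$. Define $V,Z:L^2(X)\to L^2(2h\,d\eta)$ by
$$Vf=u_f,\qquad Zf(y,t)=h(y)^{-1}u_{(x\cdot\nu(y))f}(y,t).$$
The operator $V$ is bounded by Lemma 6. Since $x\cdot\nu=Lx\cdot L^{-\top}\nu$, we have $(Zf)^2\le\sum_j\big(V((Lx)_jf)\big)^2$ pointwise. Hence $\|Z\|\le\lambda\|V\|$.

By (4) and (7), $I-K_X=V^*(V-Z)$. Put $Y=V-Z/2$, and take symmetric and skew-symmetric parts:
$$I=V^*V-\tfrac12(V^*Z+Z^*V)=Y^*Y-\tfrac14Z^*Z,\qquad K_X=\tfrac12(Y^*Z-Z^*Y).$$
The first equality gives $\|V\|^2\le1+\lambda\|V\|^2$, so $\|Z\|^2\le\lambda^2/(1-\lambda)$. The other two give
$$\|K_X\|\le\|Z\|\sqrt{1+\|Z\|^2/4}\le\frac{\lambda(2-\lambda)}{2(1-\lambda)} .\qquad∎$$

## 6. Proof of Theorem 4

Let $\mu=\Delta1_\Omega+2a\sigma$, that is,
$$\langle\mu,w\rangle=\int_{\partial\Omega}(\partial_\nu w+2aw)\,d\sigma,\qquad \hat\mu(\zeta)=\langle\mu,e^{-i\zeta\cdot y}\rangle .$$
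The symbol $\doteq$ means equality up to a nonzero constant factor.

Let $\Phi$ be the fundamental solution of $\Delta$. Then
$$\Phi*\mu=1_\Omega+2\,\Phi*(a\sigma).\tag{9}$$
The single-layer potential $\Phi*(a\sigma)$ is continuous on $\mathbb R^n$, because $a$ is bounded and $\partial\Omega$ is Lipschitz. In particular $\mu\ne0$.

### Step 1. A formula for $K$

Let $f,g\in C_c^\infty(\Omega)$ and $W(y)=\int_0^\infty u_fv_g\,dt$. As in [1], Green's formula gives
$$\int_0^\infty\!\!\int_{\partial\Omega}(v_g\partial_\nu u_f-u_f\partial_\nu v_g)\,d\sigma\,dt=\int_0^\infty\frac d{dt}\int_\Omega(v_g\partial_tu_f-u_fu_g)\,dx\,dt=\langle f,g\rangle .$$
Therefore $\langle Kf,g\rangle=-\langle\mu,W\rangle$.

We claim that
$$W(y)=\int_0^\infty\operatorname{Im}\big[e^{it\Delta}f(y)\,\overline{e^{it\Delta}g(y)}\big]\,dt .\tag{10}$$
Fix $y$, and put
$$F_f(r)=(2\pi)^{-n}r^{n-2}\int_{\mathbb S^{n-1}}\hat f(r\omega)e^{iry\cdot\omega}\,d\omega .$$
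This function is real, smooth and rapidly decreasing. The values $u_f(y,t)$, $v_f(y,t)$ and $e^{it\Delta}f(y)$ are its integrals over $r>0$ against $r\cos tr$, $\sin tr$ and $re^{-itr^2}$.

Both sides of (10) are antisymmetric in $(f,g)$. For the left side this holds because $u_fv_g+u_gv_f=\partial_t(v_fv_g)$. So on both sides we may replace $F_f(r)F_g(s)$ by its antisymmetric part $F(r,s)$, which vanishes on $r=s$.

Insert a factor $e^{-\varepsilon t}$ and integrate in $t$ first. On each side the resulting kernel is bounded by $r/|s-r|$ and tends to $rs/(s^2-r^2)$ as $\varepsilon\to0$. By dominated convergence, both sides equal $\iint F(r,s)\frac{rs}{s^2-r^2}\,dr\,ds$. This proves (10).

Now insert the Schrödinger kernel $(4\pi it)^{-n/2}e^{i|x-y|^2/4t}$ in (10) and substitute $\tau=1/(2t)$. With $\bar x=(x+x')/2$, we obtain $\langle Kf,g\rangle\doteq\mathcal K(f\otimes g)$, where
$$\mathcal K(\Psi)=\int_{\mathbb R}\tau|\tau|^{n-3}\iint\Psi(x,x')\,e^{i\tau(x-x')\cdot\bar x}\,\hat\mu(\tau(x-x'))\,dx\,dx'\,d\tau .\tag{11}$$
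For $y\in\partial\Omega$, the phase $(x-x')\cdot(\bar x-y)=\frac12(|x-y|^2-|x'-y|^2)$ has no critical point in $\Omega\times\Omega$. So the inner integral decays rapidly in $\tau$, and $\mathcal K$ is a distribution on $\Omega\times\Omega$.

For a unit vector $\omega$, the set $\{x\cdot\omega:x\in\Omega\}$ is an interval $(h_-(\omega),h_+(\omega))$, since $\Omega$ is connected. For $w\in\mathbb C\setminus[h_-,h_+]$ define
$$G_\omega(w)=\langle\mu,(w-y\cdot\omega)^{1-n}\rangle,\qquad j_\omega^\varepsilon(s)=G_\omega(s+i\varepsilon)+(-1)^nG_\omega(s-i\varepsilon).$$
Integrating separately over $\tau>0$ and $\tau<0$ gives
$$\int_{\mathbb R}\tau|\tau|^{n-3}e^{i\tau s-\varepsilon|\tau|}\hat\mu(\tau\omega)\,d\tau=(n-2)!\,i^{n-1}j_\omega^\varepsilon(s).\tag{12}$$

### Step 2. Statement 3 implies statement 1

Take $x_0=0$, so that $h_\pm=\pm h$. The ellipsoid is a linear image of the unit ball. Under this map, $(y\cdot\nu)\,d\sigma$ is a multiple of the image of spherical measure. We use the beta integral
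$$\int_{-1}^1(1-s^2)^{p-1}(w-hs)^{-2p}\,ds\doteq(w^2-h^2)^{-p}.$$
Taking $p=(n+1)/2$ for the term $\Delta1_\Omega$ and $p=(n-1)/2$ for the term $2a\sigma$ gives
$$G_\omega(w)=C_1(w^2-h^2)^{-(n+1)/2}+C_2(w^2-h^2)^{-(n-1)/2}.$$
Here $C_1,C_2$ do not depend on $\omega$, and $\sqrt{w^2-h^2}\sim w$ at infinity. This square root changes sign across $(-h,h)$. So $j_\omega^\varepsilon(s)\to0$ for $|s|<h$. For each $\delta>0$, the function $j_\omega^\varepsilon$ is bounded on $|s|\le h-\delta$, uniformly in $\omega$ and $\varepsilon$.

By (11) and (12), with $\omega=(x-x')/|x-x'|$,
$$\langle Kf,g\rangle\doteq\lim_{\varepsilon\to0}\iint\frac{f(x)g(x')}{|x-x'|^{n-1}}\;j_\omega^{\varepsilon/|x-x'|}(\omega\cdot\bar x)\,dx\,dx' .$$
The midpoints $\bar x$ stay in a compact subset of $\Omega$, so the limit is zero by dominated convergence.

Statement 1 trivially implies statement 2. From now on assume statement 2.

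### Step 3. From local exactness to all hyperplanes meeting $\Omega$

Tensor products span a dense subspace of test functions, so $\mathcal K=0$ on $U\times U$. For $\psi\in C_c^\infty(\mathbb R^n)$ put
$$\Theta_\psi(\omega)=\int_{\mathbb R}\tau|\tau|^{n-3}\hat\mu(\tau\omega)\hat\psi(-\tau\omega)\,d\tau .$$
This is a continuous odd function on the sphere.

Let $\psi\in C_c^\infty(U)$. For every test function $\chi$ supported in a small punctured ball about $0$, take $\Psi=\psi(\bar x)\chi(x-x')$ in (11). This gives
$$\int\chi(z)|z|^{1-n}\Theta_\psi(z/|z|)\,dz=0 .$$
Hence $\Theta_\psi=0$.

For an odd spherical harmonic $Y$, let $k_Y(x)=|x|^{1-n}Y(x/|x|)$. Its Fourier transform is a nonzero multiple of $|\zeta|^{-1}Y(\zeta/|\zeta|)$ [12, Ch. IV, Theorem 4.1]. In polar coordinates, therefore,
$$\int_{\mathbb S^{n-1}}Y\,\Theta_\psi\,d\omega\doteq\langle k_Y*\mu,\psi\rangle .\tag{13}$$
The function $k_Y*\mu$ is real analytic in $\Omega$ and vanishes in $U$. So it vanishes in $\Omega$. By (13) and completeness of the spherical harmonics, $\Theta_\psi=0$ for all $\psi\in C_c^\infty(\Omega)$.

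By (12), $\Theta_\psi(\omega)\doteq\lim_{\varepsilon\to0}\int\psi(x)j_\omega^\varepsilon(x\cdot\omega)\,dx$. It follows that, for every $\omega$,
$$\lim_{\varepsilon\to0}j_\omega^\varepsilon=0\quad\text{as a distribution on }(h_-(\omega),h_+(\omega)).\tag{14}$$

### Step 4. The convex hull is an ellipsoid

The use of Hankel matrices of moments in this step is adapted from Boman's work on Radon transforms supported on tangent hyperplanes [10].

Near the real axis, $G_\omega(w)=O(|\operatorname{Im}w|^{-n})$. By (14), its boundary values on $(h_-,h_+)$ agree up to the sign $(-1)^{n-1}$. By the distributional form of Morera's theorem, $G_\omega$ above the axis and $(-1)^{n-1}G_\omega$ below it continue each other across this interval. So $G_\omega^2$ is holomorphic on $\mathbb C\setminus\{h_-,h_+\}$.

The two singularities are at worst poles of order $2n$. To see this, take a real $s$ near $h_\pm$ and put $r=|s-h_\pm|/2$. On the circle $|w-s|=r$ we have $|(w-s)^2-r^2|=2r|\operatorname{Im}w|$. The maximum principle for $((w-s)^2-r^2)^{2n}G_\omega^2$ then gives $G_\omega^2=O(r^{-2n})$ on the vertical diameter. Together with the bound in $|\operatorname{Im}w|$, this gives $G_\omega^2=O(|w-h_\pm|^{-2n})$.

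Translate so that $0\in\Omega$. Then $h_-<0<h_+$. Near $0\in\mathbb C^n$ define the holomorphic function
$$H(\zeta)=\langle\mu,(1-y\cdot\zeta)^{1-n}\rangle^2=\sum_{k\ge0}H_k(\zeta),$$
where $H_k$ is a homogeneous polynomial of degree $k$. For real unit $\omega$,
$$H(z\omega)=z^{2-2n}G_\omega(1/z)^2 .$$
This is a rational function of $z$ that vanishes at infinity. Its only possible poles are at $1/h_\pm(\omega)$, and they have order at most $2n$.

*The function $H$ is rational.* By the above, the sequence $H_k(\omega)$ satisfies a linear recurrence of order $4n$. So all maximal minors of the matrix $(H_{i+j})_{i\ge0,\;0\le j\le4n}$ vanish on the real sphere. They are homogeneous polynomials, so they vanish identically. Hence there are polynomials $p_0,\dots,p_{4n}$ in $\zeta$, not all zero, with $\sum_jp_jH_{i+j}=0$ for all $i\ge0$. Then
$$\Big(\sum_jp_j(\zeta)z^{4n-j}\Big)H(z\zeta)$$
is a polynomial in $(z,\zeta)$. Fixing a generic $z\neq0$ shows that $H$ is rational.

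Write $H=P/Q$ with $P,Q$ coprime. Their common zero set has dimension at most $n-2$. Since $P=HQ$ near $0$, this forces $Q(0)\ne0$. Normalize $Q(0)=1$.

The complex lines through $0$ that meet the common zero set lie in an algebraic set of dimension at most $n-1$. So for a dense set of real unit vectors $\omega$, every zero of $Q(z\omega)$ is a pole of $H(z\omega)$. For these $\omega$,
$$Q(z\omega)=(1-zh_+(\omega))^j(1-zh_-(\omega))^k\qquad\text{with some }j+k\le\deg Q .$$
For each pair $(j,k)$, the set of $\omega$ where this identity holds is closed. These finitely many sets are disjoint and have dense union, so they cover the sphere. The sphere is connected, so one pair serves for all $\omega$. Replacing $\omega$ by $-\omega$ and using $h_\pm(-\omega)=-h_\mp(\omega)$ shows that $j=k$.

If $k=0$, then each $H(z\omega)$ is a polynomial vanishing at infinity, so $H=0$. Then all moments of $\mu$ vanish, which contradicts $\mu\neq0$. So $k\ge1$.

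Comparing the coefficients of $z$ and $z^2$ now shows that $h_++h_-$ is a linear form $2x_0\cdot\omega$, and that $h_+h_-$ is a quadratic form. Hence
$$\mathcal Q(\omega):=\tfrac14(h_+-h_-)^2=(x_0\cdot\omega)^2-h_+h_-$$
is a positive definite quadratic form, and $h_+(\omega)=x_0\cdot\omega+\sqrt{\mathcal Q(\omega)}$. This is the support function of an ellipsoid. So the convex hull $\mathcal E$ of $\Omega$ is an open ellipsoid with centre $x_0$.

### Step 5. The domain and the coefficient

By (14), $\Theta_\psi=0$ for all $\psi\in C_c^\infty(\mathcal E)$. Taking $Y(\omega)=\omega_j$ in (13) gives $\nabla(\Phi*\mu)=0$ in $\mathcal E$. By (9), $1_\Omega$ agrees a.e. on $\mathcal E$ with a continuous function, so $|\mathcal E\setminus\Omega|=0$. Since $\partial\Omega$ is Lipschitz, $\Omega=\mathcal E$. It also follows that $\Phi*(a\sigma)$ is constant on $\overline\Omega$.

By Step 2, the same argument applies to the coefficient $a_0(y)=(y-x_0)\cdot\nu(y)>0$. Choose $c$ with $\int(a-ca_0)\,d\sigma=0$, and put $V=\Phi*((a-ca_0)\sigma)$. Then $V$ is constant on $\overline\Omega$ and is $O(|x|^{1-n})$ at infinity. Therefore
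$$\int_{\mathbb R^n}|\nabla V|^2\,dx=-\int_{\partial\Omega}V\,(a-ca_0)\,d\sigma=0 .$$
Thus $V=0$, and $a=ca_0$ a.e. ∎

In particular, for a constant $a\ne0$ the one-step formula is exact only on balls.
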